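\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bc}{\mathbf c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ind}{ind}

\title[The derived Satake isomorphism]{The derived Satake isomorphism for special maximal parahoric Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 22E50, 20C08; Secondary 20G25, 20J06}

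\begin{abstract}
Let $K$ be a special maximal parahoric subgroup of a connected reductive group $G$ over a nonarchimedean local field with residue field $\mathbb F_q$. We extend the Satake isomorphism of Haines and Rostami from the Hecke algebra of $K$ to the whole derived Hecke algebra $\Ext^*_G(S[G/K],S[G/K])$. The coefficient ring $S$ may be any commutative $\Z[q^{\pm 1/2}]$-algebra: no congruence is imposed on $q$, and small primes are allowed. The target is an explicit ring built from the Kottwitz groups of the Levi subgroups of $G$ and the cohomology of their finite reductive quotients. The key ingredient is a closed formula for the inverse transform. We also explain how the theorems of Haines--Rostami and of Venkatesh appear as special cases.
\end{abstract}

\maketitle

\section{Introduction}

It is through the Satake isomorphism that Hecke eigenvalues acquire Langlands parameters. With torsion coefficients, the Hecke algebra is only the degree zero part of a graded algebra acting on the cohomology of arithmetic groups, and one would like to describe that algebra in the same way. Let us first recall the statement in degree zero.

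Let $F$ be a nonarchimedean local field with residue field $\mathbb F_q$ of characteristic $p$. We use the same letter for an algebraic group over $F$ and for its group of $F$-points. Let $G$ be connected and reductive, with maximal split torus $A$, minimal Levi subgroup $M = C_G(A)$ and relative Weyl group $W$. Let $K$ be the parahoric subgroup attached to a special vertex $v$ of the apartment of $A$. For a Levi subgroup $L \supseteq M$, let $L_1$ be the kernel of the Kottwitz homomorphism \cite{Ko}, and put
$$
\Lambda_L = L/L_1 \cong X^*(Z(\widehat L))^\sigma_I, \qquad \Lambda = \Lambda_M,
$$
where $I$ is the inertia group and $\sigma$ the Frobenius. Building on work of Satake and Cartier \cite{Car}, Haines and Rostami \cite[Thm.~1.0.1]{HRo} proved that
\begin{equation} \label{HR_iso}
C_c(K\backslash G/K,\C) \cong \C[\Lambda]^W.
\end{equation}
Henniart and Vign\'eras \cite{HV} obtained the integral form of this theorem, and Zhang \cite{Zha} has studied other levels with commutative Hecke algebra.

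Now let $S$ be a commutative algebra over $\Z[q^{\pm 1/2}]$. The \emph{derived Hecke algebra} is the Yoneda algebra
$$
\calH^*_K = \Ext^*_G(S[G/K],S[G/K]),
$$
computed in smooth $S[G]$-modules. Venkatesh \cite[Thm.~3.3]{Ven} proved that $\calH^*_K \cong (\calH^*_{M_1})^W$ when $G$ is split, $S = \Z/\ell^r$, $q = 1$ in $S$, and $\ell \nmid |W|$; see also \cite{Fe} and \cite{Ge}. For unramified $G$ and hyperspecial $K$, Zhu \cite{Zhu1} conjectured that $\calH^*_K$ is an Ext-algebra of coherent sheaves on the stack of Langlands parameters, and he obtained this in \cite{Zhu2} over $\overline{\mathbb F}_\ell$ when $\ell$ is large enough.

Venkatesh's formula cannot hold for all $q$. If $G = {\rm SL}_2$ and $S$ is a field of odd characteristic dividing $q+1$, then $\calH^*_{M_1}$ lives in degree zero, whereas $\calH^*_K$ contains $H^*({\rm SL}_2(\mathbb F_q),S)$. Our remedy is to use all Levi subgroups $L \supseteq M$ together. Let $\mathsf L$ be the finite reductive quotient of $K_L = K \cap L$, and put
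$$
R_L = H^*(\mathsf L,S) \otimes_S S[\Lambda_L].
$$
For each parabolic subgroup $P$ with Levi factor $L$ we define a transform $h \mapsto h^\vee_P$ from $\calH^*_K$ to $R_L$.

The result is simplest to state under the following condition. Let $\Lambda^c_L \subseteq \Lambda_L$ be the image of the normalizer of $K_L$ in $M$. It acts on $H^*(\mathsf L,S)$ by conjugation. We say that $(G,K,S)$ is \emph{untwisted} if this action is trivial for every $L$. This holds for all $K$ and $S$ if $G$ is unramified, because $\Lambda^c_L$ is then represented by central elements of $L$. It holds for all $G$ and $K$ if $S = \C$.

\begin{theorem} \label{untwisted_thm}
Suppose $(G,K,S)$ is untwisted. Then $h^\vee_P$ depends only on the Levi factor of $P$, and $h \mapsto h^\vee$ is an injective homomorphism of graded algebras
$$
\calH^*_K \longrightarrow \Big(\prod_{L \supseteq M} H^*(\mathsf L,S) \otimes_S S[\Lambda_L]\Big)^W .
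$$
Its image consists exactly of the families $\phi$ such that, for every standard parabolic subgroup $Q$,
\begin{enumerate}
\item[(i)] $\res \phi_Q = t^Q_P\, \phi_P$ for every standard $P \subseteq Q$, and
\item[(ii)] the series
$$
u_Q(\phi) = \sum_{P \subseteq Q \ {\rm standard}} (-1)^{d(P,Q)} \ind_P^Q\big(\widehat\tau^Q_P\, c_P^{-1} \phi_P\big)
$$
is supported on $\Lambda^c_Q$.
\end{enumerate}
\end{theorem}

Here $\phi_P$ and $\Lambda^c_Q$ refer to the Levi factors, and $d(P,Q)$ is the difference of their semisimple ranks. Up to powers of $q^{1/2}$, the map $t^Q_P$ is induced by the projection of Kottwitz groups, and $\ind_P^Q$ combines that projection with corestriction. The series $c_P$ is the Gindikin--Karpelevich product, and $\widehat\tau^Q_P$ is the characteristic function of a cone. Precise definitions are in section \ref{statement_sec}. For instance, for $G = {\rm SL}_2$ and every $S$, the theorem says that $\calH^*_K$ is the fiber product of rings
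$$
\big(H^*(\mathbb F_q^\times,S)[z^{\pm 1}]\big)^W \times_{H^*(\mathbb F_q^\times,S)} H^*({\rm SL}_2(\mathbb F_q),S), \qquad z \mapsto q^{-1}.
$$

The untwistedness condition can be removed. One must then replace independence of $P$ by a functional equation, and twist the product. Call a family $(\phi_P)$ \emph{admissible} if it is $W$-equivariant and satisfies this equation together with (i) and (ii) (Definition \ref{adm_defn}). Our main theorem is the following.

\begin{theorem} \label{main_thm}
Let $G$, $K$ and $S$ be arbitrary.
\begin{enumerate}
\item[(a)] The map $h \mapsto h^\vee$ is an isomorphism of graded $S$-modules from $\calH^*_K$ onto the module of admissible families.
\item[(b)] Its inverse is explicit. If $\lambda \in \Lambda$ is dominant and $P$ is the parabolic subgroup it defines, the component of $h$ on $K\lambda K$ is $\delta_P(\lambda)^{-1/2}$ times the coefficient of $e^\lambda$ in $u_P(h^\vee)$.
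\item[(c)] The product of $\calH^*_K$ is given on admissible families by formula \eqref{product}. In the untwisted case it is the componentwise product.
\end{enumerate}
\end{theorem}

Section \ref{structure_sec} treats special cases. Corollary \ref{classical_cor} contains (\ref{HR_iso}) and extends Venkatesh's theorem to all $G$ and $K$. For split groups over a coefficient field of characteristic $\ell \nmid |W|$, Corollary \ref{split_cor} replaces (ii) by a plain support condition, whatever the order of $q$ modulo $\ell$. Corollary \ref{support_cor} determines the Satake parameters at which derived Hecke operators of positive degree exist.

We describe $\calH^*_K$ only as a graded algebra, we take the cohomology of the finite groups $\mathsf L$ as given, and we do not prove Zhu's conjecture. We always invert $p$. For coefficients of characteristic $p$, see \cite{Ron} and \cite{KP}.

The article depends on the Cartan and Iwasawa decompositions of \cite{HRo}, and it uses (\ref{HR_iso}) itself. The transforms are modeled on the use of the universal principal series in \cite{HKP} and \cite{HRo}. The classical input to the inversion formula, Lemma \ref{minimal_lem}, is a form of the results of Macdonald \cite{Mac} and Casselman \cite{Cas}. Solving a recursion over parabolic subgroups by Langlands' combinatorial lemma is a device familiar from \cite{Cl} and \cite{LR}.

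\section{Notation}

\subsection{Coefficients and cohomology} \label{coh_subsec}

We regard $S_0 = \Z[q^{\pm 1/2}]$ as a subring of $\mathbb R$. All modules are smooth. For a compact group $\Gamma$, we write $H^*(\Gamma,E)$ for continuous cohomology and $H^*(\Gamma) = H^*(\Gamma,S)$. If $\Gamma^+$ is a closed normal pro-$p$ subgroup, then
$$
H^*(\Gamma,E) = H^*(\Gamma,E^{\Gamma^+}) = H^*(\Gamma/\Gamma^+,E^{\Gamma^+}).
$$
All products are Yoneda products. A class in $\Ext^i_G(E,E')$ induces maps $H^*(\Gamma,E) \to H^{*+i}(\Gamma,E')$ for compact $\Gamma \subset G$. These commute with restriction, corestriction, conjugation by $G$, and right multiplication by $H^*(\Gamma)$.

\subsection{Parabolic subgroups}

All parabolic and Levi subgroups are defined over $F$ and contain $M$. We write $P = L_PN_P$, or $P = LN$, and $\bar P = L \bar N$ for the opposite group. The character $\delta_P(l) = |\det({\rm Ad}(l);{\rm Lie}\,N)|$ takes values in $q^{\Z}$. Fix a minimal $B = MU$. A parabolic subgroup is \emph{standard} if it contains $B$, and then $\Delta_P$ denotes the set of simple roots of $L_P$. Thus $d(P,Q) = |\Delta_Q \setminus \Delta_P|$.

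Let $K^+$ be the pro-unipotent radical of $K$ and let $\mathsf G = K/K^+$. The image of $K \cap P$ in $\mathsf G$ is a parabolic subgroup $\mathsf P = \mathsf L \mathsf N$. Its preimage $J_P$ is a parahoric subgroup, with Iwahori decomposition
$$
J_P = (\bar N \cap K^+)\, K_L\, (N \cap K).
$$
We write $\calI = J_B$, and we identify $H^*(J_P) = H^*(\mathsf P) = H^*(\mathsf L) = H^*(K_L)$. The group $K_L$ is a special maximal parahoric subgroup of $L$ (\cite[Lemma 4.1.1]{HRo}), so anything proved for $(G,K)$ applies to $(L,K_L)$. We represent elements of $W$ in $K$ (\cite[Lemma 5.0.1]{HRo}).

\subsection{The groups $\Lambda_L$} \label{lattice_subsec}

Give $\fa = X_*(A)\otimes \mathbb R$ a $W$-invariant inner product, and let $\fa_L$ be the common kernel of the roots of $L$. An element $\lambda \in \Lambda$ acts on the apartment by a translation $\bar\lambda \in \fa$, with the sign convention $|\chi(a)| = q^{\langle \chi,\bar a\rangle}$ for $a \in A$ and $\chi \in X^*(A)$. The map $\lambda \mapsto \bar\lambda$ has finite kernel and its image is a lattice. We also write $\lambda$ for a representative in $M$.

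For an indivisible root $\alpha$, let $\alpha^\vee \in \Lambda$ be the product, in the affine Weyl group, of the reflections in two consecutive walls of direction $\alpha$. We take them in the order which gives a positive multiple of the coroot in $\fa$. The map $\Lambda \to \Lambda_L$ is onto. Its kernel is the group of translations in the affine Weyl group of $L$, which has the basis $\alpha^\vee$, with $\alpha$ running through simple roots of $L$ (cf.~\cite{Ri}). So by orthogonal projection each $\omega \in \Lambda_L$ has an image $\bar\omega \in \fa_L$, whose length we denote by $|\omega|$. Moreover, for $L \subseteq L'$,
\begin{equation} \label{kernel}
\ker(\Lambda_L \to \Lambda_{L'}) \ \text{ injects into } \ \fa_L \cap \fa_{L'}^\perp .
\end{equation}
An element of $M$ normalizes $K_L$ exactly when its translation lies in $\fa_L$. By (\ref{kernel}) we may therefore identify $\Lambda^c_L$ with $\{\lambda \in \Lambda : \bar\lambda \in \fa_L\}$. We write $\Lambda_P$, $\Lambda^c_P$, $\fa_P$, $R_P$ for the objects attached to $L_P$.

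A vector of $\fa_P$ is \emph{$P$-dominant} if all roots in $N_P$ are nonnegative on it. The cone $C_P \subset \fa_P$ dual to the $P$-dominant cone is spanned by the projections of the coroots in $N_P$, and it contains no line. Let $\Lambda^+$ be the set of $B$-dominant (briefly, dominant) elements of $\Lambda$. For $\lambda \in \Lambda^+$, let $P_\lambda = L_\lambda N_\lambda$ be the standard parabolic subgroup whose roots are those with $\alpha(\bar\lambda) \geq 0$.

The \emph{$P$-completion} of a $\Lambda_P$-graded module consists of the formal sums of homogeneous elements whose degrees $\omega$ have $\bar\omega$ in a finite union of translates of $-C_P$. The $P$-completion of a graded ring is a ring. We write elements of $R_P$ and of its completion $\widehat R_P$ as $\phi = \sum_\omega \phi(\omega)e^\omega$, with $\phi(\omega) \in H^*(\mathsf L_P)$.

\section{Some ingredients about double cosets}

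We collect the following known facts.

\begin{lemma} \label{coset_lem}
\begin{enumerate}
\item[(a)] We have $G = \coprod_{\lambda \in \Lambda^+} K\lambda K = \coprod_{\nu \in \Lambda} \calI \nu K$.
\item[(b)] For each $P = LN$, the inclusion of $L$ induces a bijection $L/K_L \to N\backslash G/K$.
\item[(c)] Let $\lambda \in \Lambda^+$ and $\nu \in \Lambda$. If $U\nu K$ meets $K\lambda K$, then $\bar\nu$ lies in the convex hull of $W\bar\lambda$. Moreover $U\lambda K \cap K\lambda K = \lambda K$.
\end{enumerate}
\end{lemma}

See \cite[Thm.~1.0.3, Cor.~9.1.2]{HRo}, \cite[\S 6]{HV} and \cite[4.4.4]{BT}. In (c), the elements $\nu$ and $\lambda$ have the same image in $\Lambda_G$. So by (\ref{kernel}),
\begin{equation} \label{norm_bound}
U\nu K \cap K\lambda K \neq \emptyset \quad \Longrightarrow \quad |\nu| < |\lambda| \ \text{ or } \ \nu \in W\lambda.
\end{equation}

\begin{lemma} \label{stab_lem}
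Let $\lambda \in \Lambda^+$, $P = P_\lambda = LN$ and $K_\lambda = K \cap \lambda K\lambda^{-1}$. Restriction identifies $H^*(K_\lambda)$ with $H^*(K_L)$, and under this identification
$$
\cores_{K_\lambda}^K = \delta_P(\lambda)\,|\mathsf N|^{-1} \cores_{\mathsf P}^{\mathsf G}.
$$
\end{lemma}

\begin{proof}
Conjugation by $\lambda$ preserves $K_L$ and enlarges $N \cap K$, so $K \cap P \subseteq K_\lambda$. The group $K_\lambda$ lies in $G_1$ and fixes the segment from $v$ to $\lambda v$. Hence it lies in the parahoric subgroup of the first facet which this segment enters, and that is $J_P$. Thus each of $K_L \subseteq K_\lambda \subseteq J_P$ maps onto $\mathsf L$ with pro-$p$ kernel, and the three groups have the same cohomology. Corestriction from $K_\lambda$ to $J_P$ is then multiplication by the index. By the Iwahori decomposition this index is
$[\bar N \cap K^+ : \lambda(\bar N \cap K)\lambda^{-1}] = \delta_P(\lambda)/|\mathsf N|$.
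\end{proof}

\section{Statement of the derived Satake isomorphism} \label{statement_sec}

\subsection{The derived Hecke algebra}

Put $V = S[G/K]$ and $V_L = S[L/K_L]$. We write $[gK]$ for the basis vectors of $V$, and $y(g)$ for the coefficient of $[gK]$ in $y \in V$. Frobenius reciprocity gives $\Ext^*_G(V,E) = H^*(K,E)$. Together with Shapiro's lemma and the two lemmas above, this yields
$$
\calH^*_K = H^*(K,V) = \bigoplus_{\lambda \in \Lambda^+} H^*(K_\lambda) = \bigoplus_{\lambda \in \Lambda^+} H^*(\mathsf L_\lambda).
$$
The component $h(\lambda)$ of $h$ is obtained by restricting to $K_\lambda$ and applying the linear form $y \mapsto y(\lambda)$. Conversely $h = \sum_\lambda \cores_{K_\lambda}^K([\lambda K]\cdot h(\lambda))$. Applying a class $a \in \Ext^*_G(V,E)$ to this expression, we find by \ref{coh_subsec} that
\begin{equation} \label{action}
a \circ h = \sum_{\lambda \in \Lambda^+} \cores_{K_\lambda}^K\big(\lambda_*a \cdot h(\lambda)\big) \quad \text{in } H^*(K,E).
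\end{equation}
Here $\lambda_* a \in H^*(\lambda K\lambda^{-1},E)$ is the conjugate of $a$, restricted to $K_\lambda$. Note that $\calH^*_K$ is also graded by $\Lambda_G$.

\subsection{Construction of the transforms}

For $P = LN$, define maps $p_P: V \to V_L$ and $\epsilon_L : V_L \to S[\Lambda_L]$ by
$$
p_P[nlK] = \delta_P(l)^{1/2}[lK_L], \qquad \epsilon_L[lK_L] = e^{lL_1} \qquad (n \in N,\ l \in L).
$$
By Lemma \ref{coset_lem}(b), $p_P$ identifies $V_L$ with the normalized Jacquet module of $V$. The Jacquet functor is exact, as $p \in S^\times$. It therefore gives an algebra homomorphism
$$
\calH^*_K \to \calH^*_{K_L}, \qquad h \mapsto h_P.
$$
In terms of group cohomology, $h_P = (p_P)_*\res^K_{K_L}h$. These maps are transitive: $(h_Q)_{P \cap L_Q} = h_P$ for $P \subseteq Q$.

The map $\epsilon_L$ is $L$-equivariant, where $L$ acts on $S[\Lambda_L]$ by translation. We define the \emph{Satake transform} at $P$ by
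$$
h^\vee_P = \epsilon_L \circ h_P \ \in\ \Ext^*_L(V_L,S[\Lambda_L]) = H^*(K_L,S[\Lambda_L]) = R_L.
$$
For $P = B$ the map $\epsilon_M$ is an isomorphism, and in degree zero $h^\vee_B$ is the transform of \cite[\S 9.2]{HRo}.

Formula (\ref{action}) for the group $L$ makes $R_L$ a right $\calH^*_{K_L}$-module, compatibly with the gradings by $\Lambda_L$. From the definition,
\begin{equation} \label{product}
(g \circ h)^\vee_P = g^\vee_P \circ h_P = \sum_\lambda \cores^{K_L}_{K_L \cap \lambda K_L \lambda^{-1}}\big(\lambda_* g^\vee_P \cdot h_P(\lambda)\big),
\end{equation}
where $\lambda$ runs through the elements of $\Lambda$ dominant for $B \cap L$. The transforms of $h_P$ are the $h^\vee_{P'}$ with $P' \subseteq P$, and Theorem \ref{main_thm}(b) for $L$ expresses $h_P(\lambda)$ in terms of them. So (\ref{product}) computes $(g \circ h)^\vee$ from $g^\vee$ and $h^\vee$.

\begin{lemma} \label{untwisted_lem}
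In the untwisted case, $a \circ k = a \cdot (\epsilon_L \circ k)$ for all $a \in R_L$ and $k \in \calH^*_{K_L}$, the product on the right being that of $R_L$.
\end{lemma}

\begin{proof}
We may take $L = G$. The element $\lambda$ lies in $\Lambda^c_{L_\lambda}$, so it acts trivially on $H^*(K_{L_\lambda})$. Hence $\lambda_*a$ and $a\,e^\lambda$ have the same restriction to $K_{L_\lambda}$, and by Lemma \ref{stab_lem} the same restriction to $K_\lambda$. By the projection formula, (\ref{action}) becomes $a \cdot \sum_\lambda \cores_{K_\lambda}^K(k(\lambda))\,e^\lambda$. The sum is $\epsilon_G \circ k$.
\end{proof}

\subsection{The Gindikin--Karpelevich series}

For $P = LN$ and $P' = LN'$, put $N'' = N' \cap \bar N$ and
$$
\bc_{P'|P} = \sum_{n \in N''/(N'' \cap K)} p_P[nK], \qquad \bc_P = \bc_{\bar P|P}.
$$
We use the Gindikin--Karpelevich formula (\cite{Mac}, \cite[Thm.~3.1]{Cas}). It states that, as series with nonnegative real coefficients,
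\begin{equation} \label{GK}
(\bc_{P'|P})_{B \cap L} = \prod_{\alpha} \frac{\big(1 - (q_\alpha q'_\alpha)^{-1/2}e^{-\alpha^\vee}\big)\big(1 + (q'_\alpha/q_\alpha)^{1/2}e^{-\alpha^\vee}\big)}{1 - e^{-2\alpha^\vee}}.
\end{equation}
The product is over the indivisible roots in $N \cap \bar N'$. The numbers $q_\alpha + 1$ and $q'_\alpha + 1$ are the valencies at $v$ and at its neighbors in the tree of the rank one Levi subgroup attached to $\alpha$; both $q_\alpha$ and $q'_\alpha$ are powers of $q$. Torsion in $\Lambda$ plays no role here, since all the exponents lie in $\ker(\Lambda \to \Lambda_G)$, which injects into $\fa$.

We read off the following from (\ref{GK}). Only finitely many cosets $nK$ contribute to a given degree in $\Lambda_L$. The sum $\bc_{P'|P}$ lies in the $P$-completion of $\calH^0_{K_L}$, and
\begin{equation} \label{c_shape}
\bc_{P'|P} = 1 + \big(\text{terms of degree $\eta$ with } \bar\eta \in -C_P \setminus \{0\}\big).
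\end{equation}
Hence it is invertible, and its inverse has the same shape. Finally, since the classical Satake transform is injective, for $P \subseteq Q$ we have
\begin{equation} \label{c_trans}
\bc_P = (\bc_Q)_{P \cap L_Q} \circ \bc_{P \cap L_Q},
\end{equation}
where the last factor is formed in $L_Q$. All of this holds over $S_0$, hence over $S$. We write $c_{P'|P}$ and $c_P$ for the images of these series under $\epsilon_L$.

\subsection{Admissible families}

Let $P \subseteq Q$, and write $\omega_Q \in \Lambda_Q$ for the image of $\omega \in \Lambda_P$. For $a \in H^*(\mathsf L_P)$, put
\begin{align*}
t^Q_P(a\,e^\omega) &= \delta_{P \cap L_Q}(\omega)^{-1/2}\, a\, e^{\omega_Q}, \\
\ind_P^Q(a\,e^\omega) &= \delta_{P \cap L_Q}(\omega)^{1/2}\,|\mathsf N_P \cap \mathsf L_Q|^{-1} \cores_{\mathsf P \cap \mathsf L_Q}^{\mathsf L_Q}(a)\, e^{\omega_Q}.
\end{align*}
Both operations are transitive. On the Hecke algebra in degree zero, $t^Q_B$ computes the transform at $Q$ from the classical one. In particular $c_Q$ is obtained by applying $t^Q_B$ to the product (\ref{GK}).

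Suppose $P$ and $Q$ are standard. Let $\tau^Q_P$ be the characteristic function of the set of $\omega \in \Lambda_P$ with $\alpha(\bar\omega) > 0$ for all $\alpha \in \Delta_Q \setminus \Delta_P$. Let $\widehat\tau^Q_P$ be that of the set of $\omega$ for which $\bar\omega - \bar\omega_Q$ is a combination, with strictly positive coefficients, of the projections to $\fa_P$ of the $\alpha^\vee$ with $\alpha \in \Delta_Q \setminus \Delta_P$. We have $\tau^Q_P \leq \widehat\tau^Q_P$, and both equal $1$ if $P = Q$. These functions act on series coefficient by coefficient. For $x \in \widehat R_P$, the series $\widehat\tau^Q_P x$ has finitely many terms over each element of $\Lambda_Q$, since $C_P$ meets any translate of $-C_P$ in a bounded set. So $\ind_P^Q(\widehat\tau^Q_P x) \in \widehat R_Q$ is defined, and so is
\begin{equation} \label{u_defn}
u_Q(\phi) = \sum_{B \subseteq P \subseteq Q} (-1)^{d(P,Q)} \ind_P^Q\big(\widehat\tau^Q_P\, (c_P^{-1}\phi_P)\big).
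\end{equation}

\begin{defn} \label{adm_defn}
A family $\phi = (\phi_P) \in \prod_{P \supseteq M} R_P$ is \emph{admissible} if it satisfies:
\begin{enumerate}
\item[(S1)] $\phi_{wP} = w\,\phi_P$ for $w \in W$;
\item[(S2)] $\phi_P \circ \bc_{P'|P} = c_{P'|P}\,\phi_{P'}$ in $\widehat R_P$, whenever $L_P = L_{P'}$;
\item[(S3)] $\res^{\mathsf L_Q}_{\mathsf L_P}\phi_Q = t^Q_P\,\phi_P$ for $P \subseteq Q$;
\item[(S4)] $u_Q(\phi)$ is supported on $\Lambda^c_Q$, for every standard $Q$.
\end{enumerate}
\end{defn}

In the untwisted case, Lemma \ref{untwisted_lem} and the invertibility of $c_{P'|P}$ show that (S2) simply says $\phi_P = \phi_{P'}$. The same lemma turns (\ref{product}) into $(g\circ h)^\vee_P = g^\vee_P\, h^\vee_P$. Thus Theorem \ref{untwisted_thm} and Theorem \ref{main_thm}(c) follow from parts (a) and (b) of Theorem \ref{main_thm}.

\begin{Remark}
The twist does occur. Let $G = D^\times$ for the quaternion division algebra $D$, and let $S$ be a field of odd characteristic dividing $q+1$. A uniformizer of $D$ acts on the line $H^1(K)$ by $-1$, and $\calH^*_K$ is the skew group ring $H^*(K) \rtimes \Z$.
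\end{Remark}

\section{Reduction to the key lemma}

For any family $\phi$, define its \emph{leading part} to be
$$
{\rm lead}(\phi) = \big(\phi_{P_\lambda}(\lambda)\big)_{\lambda \in \Lambda^+} \ \in\ \bigoplus_{\lambda \in \Lambda^+} H^*(\mathsf L_\lambda).
$$

\begin{lemma} \label{key_lem}
\begin{enumerate}
\item[(I)] The map $h \mapsto {\rm lead}(h^\vee)$ is bijective.
\item[(II)] An admissible family with leading part zero is zero.
\item[(III)] For every $h \in \calH^*_K$, the family $h^\vee$ satisfies {\rm (S1)}, {\rm (S2)} and {\rm (S3)}.
\item[(IV)] It also satisfies {\rm (S4)}, and for $\lambda \in \Lambda^+$ and $P = P_\lambda$ we have $h(\lambda) = \delta_P(\lambda)^{-1/2}\,u_P(h^\vee)(\lambda)$.
\end{enumerate}
\end{lemma}

Theorem \ref{main_thm} follows. Indeed, $h \mapsto h^\vee$ takes values in admissible families by (III) and (IV), and it is injective by (I). Given an admissible $\phi$, use (I) to find $h$ such that $\phi - h^\vee$ has leading part zero; then $\phi = h^\vee$ by (II). Part (b) is contained in (IV).

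The next three sections prove the lemma.

\section{Triangularity}

\subsection{Proof of (I)} \label{triang_subsec}

Let $h$ be supported on $K\lambda K$, let $\mu \in \Lambda^+$ satisfy $|\mu| \geq |\lambda|$, and put $P = P_\mu = LN$. The class $h^\vee_P(\mu)$ is the image of $\res^K_{K_L}h$ under the linear form on $S[K\lambda K/K]$ which takes the coefficient of $e^\mu$ in $\epsilon_L p_P(y)$.

Suppose this form is nonzero on a coset $gK \subseteq K\lambda K \cap U\nu K$. Then $\nu$ maps to $\mu$ in $\Lambda_L$. As $\bar\mu \in \fa_L$, (\ref{kernel}) shows that $\nu = \mu$ or $|\nu| > |\mu|$. By (\ref{norm_bound}) we must have $\nu = \mu = \lambda$, and then $gK = \lambda K$ by Lemma \ref{coset_lem}(c). Therefore
$$
h^\vee_{P_\lambda}(\lambda) = \delta_{P_\lambda}(\lambda)^{1/2}\,h(\lambda), \qquad h^\vee_{P_\mu}(\mu) = 0 \ \text{ if } |\mu| \geq |\lambda| \text{ and } \mu \neq \lambda.
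$$
So the map in (I) is triangular with invertible diagonal entries. Only finitely many elements of $\Lambda$ have length below a given bound, so it is bijective. \qed

\subsection{Proof of (II)} \label{unique_subsec}

Let $\phi$ be admissible and nonzero. Among all pairs $(P',\omega)$ with $\phi_{P'}(\omega) \neq 0$, choose one with $|\omega|$ maximal. Choose $Q$, with the same Levi factor as $P'$, such that $\bar\omega$ is $Q$-dominant. Then $\bar\omega$ is $P$-dominant for every $P \subseteq Q$, so adding a nonzero vector of $C_P$ increases its length. Hence
\begin{equation} \label{extremal}
\phi_{P''}(\omega') = 0 \quad \text{if } P \subseteq Q,\ L_{P''} = L_P \text{ and } \bar\omega' - \bar\omega \in C_P \setminus \{0\}.
\end{equation}

Compare the coefficients of $e^\omega$ in the equation $\phi_Q \circ \bc_{P'|Q} = c_{P'|Q}\,\phi_{P'}$. By (\ref{c_shape}) and (\ref{extremal}), we get $\phi_Q(\omega) = \phi_{P'}(\omega) \neq 0$. Using (S1), we may now assume that $Q$ is standard.

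Next consider the coefficient of $e^\omega$ in (\ref{u_defn}). Each coefficient $\phi_P(\omega')$ which enters has $\bar\omega' - \bar\omega \in C_P$, by (\ref{c_shape}) and the definition of $\widehat\tau^Q_P$. This difference vanishes only for the contribution of $P = Q$ and the constant term of $c_Q^{-1}$. So $u_Q(\phi)(\omega) = \phi_Q(\omega) \neq 0$. By (S4), $\omega$ is an element $\lambda$ of $\Lambda^c_Q$. It is dominant, and $Q \subseteq P_\lambda$.

Finally apply (S3) to $Q \subseteq P_\lambda$. By (\ref{kernel}), any other element of $\Lambda_Q$ with the same image as $\lambda$ in $\Lambda_{P_\lambda}$ is strictly longer than $\lambda$, so it does not contribute. Therefore $\res \phi_{P_\lambda}(\lambda) = \phi_Q(\lambda) \neq 0$, and ${\rm lead}(\phi) \neq 0$. \qed

\section{The functional equation}

Here we prove Lemma \ref{key_lem}(III). Condition (S1) holds because $W$ is represented in $K$, and conjugation by $K$ acts trivially on $H^*(K,V)$. Condition (S3) follows from the identity $\epsilon_{L_Q}p_Q = t^Q_P\,\epsilon_{L_P}p_P$ of maps on $V$, which is clear on each basis vector $[nlK]$ with $n \in N_P$ and $l \in L_P$.

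For (S2), let $P = LN$, $P' = LN'$, $N'' = N' \cap \bar N$ and $\bc = \bc_{P'|P}$. Give $N'' \cap K$ measure one. We claim that for $y \in V$,
\begin{equation} \label{Radon}
\int_{N''} p_P(ny)\,dn = \bc\big(p_{P'}(y)\big),
\end{equation}
where in each degree $\omega \in \Lambda_L$ the integrand has compact support. For $y = [K]$ this is the definition of $\bc$. Replacing $y$ by $ly$, with $l \in L$, transforms both sides by $\delta_{P'}(l)^{1/2}\,l$, because conjugation by $l$ multiplies $dn$ by $(\delta_{P'}(l)/\delta_P(l))^{1/2}$. Replacing $y$ by $n'y$, with $n' \in N'$, changes neither side, because the integral can be taken over $(N \cap N')\backslash N'$. Since $G = N'LK$, the claim follows.

Let $N_0 \subseteq N''$ be a compact open subgroup normalized by $K_L$; such subgroups exhaust $N''$. The operator $\theta = \int_{N_0} n\,dn$ is a $K_L$-endomorphism of every smooth $G$-module, natural in the module. It thus acts on any exact sequence representing $h$, and so it commutes with the action of $h$ on $H^*(K_L,V)$. For the same reason, $p_P$ carries this action to that of $h_P$ on $H^*(K_L,V_L)$. Applying both remarks to $[K] \in H^0(K_L,V)$, we obtain
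$$
(p_P\,\theta)_* \res^K_{K_L} h = h_P \circ p_P(\theta[K]).
$$
The class $h$ comes from a finitely generated $K$-stable $S$-submodule of $V$. By (\ref{Radon}), in each degree $\omega$ the map $p_P\,\theta$ agrees on this submodule with $\bc\, p_{P'}$ once $N_0$ is large. In the limit,
$$
\bc \circ h_{P'} = h_P \circ \bc .
$$
Now compose on the left with $\epsilon_L$. We have $\epsilon_L \circ \bc = c_{P'|P}\,\epsilon_L$, as both sides are $L$-equivariant and agree on $[K_L]$. This gives (S2). \qed

\section{The inversion formula}

\subsection{Two lemmas in degree zero}

\begin{lemma} \label{minimal_lem}
Let $S = \C$, $y \in V^{\calI}$ and $\mu \in \Lambda^+$. Then
$$
y(\mu) = \delta_B(\mu)^{-1/2}\,\big(\bc_B^{-1}\,p_B(y)\big)(\mu).
$$
\end{lemma}

\begin{proof}
Let $y^\mu \in V^\calI$ be the average of $\mu^{-1}y$ over $\calI$. Since $\mu^{-1}y$ is fixed by $M_1$ and by $\bar U \cap K^+$, this is also its average over $U \cap K$. Hence
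\begin{equation} \label{shift}
y^\mu(1) = y(\mu), \qquad p_B(y^\mu) = \delta_B(\mu)^{-1/2}e^{-\mu}\,p_B(y).
\end{equation}
If $p_B(y) = 0$, then $y^\mu = 0$ for $\mu$ deep in the dominant chamber. The standard basis elements of the Iwahori--Hecke algebra are invertible (see \cite{Ros}), so $y = 0$. Thus $p_B : V^\calI \to \C[\Lambda]$ is injective. By (\ref{norm_bound}), it maps the vectors supported on $\bigcup_{|\nu| \leq r}\calI\nu K$ into the span of the $e^\nu$ with $|\nu| \leq r$. These two spaces have the same finite dimension, so it maps the first onto the second.

Define a linear form $\xi$ on $\C[\Lambda]$ by $\xi(p_B(y)) = y(1)$, and put $D = \sum_\eta \xi(e^{-\eta})e^\eta$. By (\ref{shift}),
\begin{equation} \label{D_eq}
y(\mu) = \delta_B(\mu)^{-1/2}\,\big(D\,p_B(y)\big)(\mu) \qquad (y \in V^\calI,\ \mu \in \Lambda^+).
\end{equation}
It remains to show that $D = \bc_B^{-1}$.

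If $\bar\eta \notin -C_B$, there is a dominant $\mu$ with $|\mu - \eta| < |\mu|$. The vector $y$ with $p_B(y) = e^{\mu - \eta}$ then has $y(\mu) = 0$, so $D(\eta) = 0$. Thus $D$ lies in the $B$-completion.

Now let $y$ be the sum of the cosets in $\calI\mu K = (\bar U \cap K^+)\mu K$. Then $p_B(y) = \delta_B(\mu)^{1/2}e^\mu\,\bc^{(\mu)}$, where $\bc^{(\mu)}$ is the partial sum of $\bc_B$ over the cosets meeting $\mu^{-1}(\bar U \cap K^+)\mu$. Fix $\eta$, take $\mu$ deep in the chamber, and apply (\ref{D_eq}) at $\mu + \eta$. We find that $(D\,\bc^{(\mu)})(\eta)$ is $1$ if $\eta = 0$ and is $0$ otherwise. As $\mu$ moves away from all the walls, $\bc^{(\mu)}$ tends to $\bc_B$ in the completion. So $D\,\bc_B = 1$.
\end{proof}

\begin{lemma} \label{asymp_lem}
Let $S$ be arbitrary, $\lambda \in \Lambda^+$ and $P = P_\lambda = LN$. For every $y \in V^{K^+}$,
$$
y(\lambda) = \delta_P(\lambda)^{-1/2}\,\big(\bc_P^{-1}\,p_P(y)\big)(\lambda).
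$$
\end{lemma}

\begin{proof}
The module $V^{K^+}$ is free on the orbit sums, and both sides are linear forms on it defined over $S_0$. So we may take $S = \C$. Both forms are invariant under $K \cap P$, hence under $J_P$. After averaging we may assume $y \in V^{J_P} \subseteq V^\calI$.

The homogeneous components of $f = \bc_P^{-1}p_P(y)$ are then fixed by $K_L$. Apply Lemma \ref{minimal_lem} to the group $L$, noting that $\delta_{B \cap L}(\lambda) = 1$, and use (\ref{c_trans}):
$$
f(\lambda) = \big(\bc_{B \cap L}^{-1}\,p_{B \cap L}(f)\big)(\lambda) = \big(\bc_B^{-1}\,p_B(y)\big)(\lambda).
$$
By Lemma \ref{minimal_lem} for $G$, this is $\delta_B(\lambda)^{1/2}y(\lambda) = \delta_P(\lambda)^{1/2}y(\lambda)$.
\end{proof}

\subsection{End of proof of the key lemma}

Let $h \in \calH^*_K$. For standard $P = LN$, put $g_P = \bc_P^{-1} \circ h_P$, and define two elements of $\widehat R_P$ by
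$$
\psi_P = \epsilon_L \circ g_P = c_P^{-1}h^\vee_P, \qquad z_P = \sum_{\lambda \in \Lambda^c_P} g_P(\lambda)\,e^\lambda.
$$
Lemma \ref{asymp_lem} is an equality of $K_L$-invariant linear forms on $V^{K^+}$, and $h$ lies in $H^*(K,V^{K^+})$. Applying both forms to the restriction of $h$, we get
\begin{equation} \label{h_and_z}
h(\lambda) = \delta_P(\lambda)^{-1/2}\,z_P(\lambda) \qquad (\lambda \in \Lambda^+,\ P = P_\lambda).
\end{equation}
Since $z_Q$ is supported on $\Lambda^c_Q$, both assertions of (IV) will follow once we know that $u_Q(h^\vee) = z_Q$.

By (\ref{action}), $\psi_G = \sum_{\lambda \in \Lambda^+}\cores_{K_\lambda}^K(h(\lambda))\,e^{\lambda_G}$. The dominant $\lambda$ with $P_\lambda = P$ are the elements of $\Lambda^c_P$ with $\tau^G_P(\lambda) = 1$. Using Lemma \ref{stab_lem} and (\ref{h_and_z}), we obtain the case $Q = G$ of the recursion
\begin{equation} \label{recursion}
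\psi_Q = \sum_{B \subseteq P \subseteq Q} \ind_P^Q\big(\tau^Q_P\, z_P\big).
\end{equation}
For general $Q$, apply this case to the group $L_Q$ and to each homogeneous component of $g_Q$. The result is (\ref{recursion}), because $\bc_{P \cap L_Q}^{-1} \circ (g_Q)_{P \cap L_Q} = g_P$ by (\ref{c_trans}).

Langlands' combinatorial lemma (\cite[Prop.~1.7.2]{LW}) states that for standard $P \subseteq Q$ and $\omega \in \Lambda_P$,
$$
\sum_{P \subseteq P' \subseteq Q} (-1)^{d(P',Q)}\,\tau^{P'}_P(\omega)\,\widehat\tau^Q_{P'}(\omega_{P'}) =
\begin{cases} 1 & \text{if } P = Q, \\ 0 & \text{otherwise.} \end{cases}
$$
Substitute (\ref{recursion}) for each $\psi_{P'}$ in
$$
u_Q(h^\vee) = \sum_{B \subseteq P' \subseteq Q} (-1)^{d(P',Q)}\ind_{P'}^Q\big(\widehat\tau^Q_{P'}\psi_{P'}\big).
$$
In each degree the resulting double sum is finite. By the transitivity of $\ind$ and Langlands' lemma, it reduces to $z_Q$. This proves Lemma \ref{key_lem}(IV), and with it Theorems \ref{untwisted_thm} and \ref{main_thm}. \qed

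\section{The structure of $\calH^*_K$} \label{structure_sec}

\subsection{When the minimal Levi subgroup suffices}

The algebra $\calH^*_{M_1}$ is the skew group ring of $\Lambda$ over $H^*(\mathsf M)$.

\begin{cor} \label{classical_cor}
Suppose that $[K:\calI]$ is invertible in $S$, and that one of the following holds: $(G,K,S)$ is untwisted; $G$ is quasi-split; $q = 1$ in $S$. Then $h \mapsto h_B$ is an isomorphism of graded algebras
$$
\calH^*_K \cong (\calH^*_{M_1})^W.
$$
\end{cor}

\begin{proof}
Let $L$ be a standard Levi subgroup, with Weyl group $W_L$. The index $m$ of $\mathsf B \cap \mathsf L$ in $\mathsf L$ divides $[K:\calI]$. We have $\cores \circ \res = m$ on $H^*(\mathsf L)$. By the Bruhat decomposition and the double coset formula, $\res \circ \cores = m$ on $H^*(\mathsf M)^{W_L}$. So restriction is an isomorphism $H^*(\mathsf L) \cong H^*(\mathsf M)^{W_L}$. If $G$ is quasi-split, then $M$ is abelian, and it follows that we are in the untwisted case.

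If $q = 1$ in $S$, then $\bc_{B'|B} = 1$ by (\ref{GK}). So in all cases (S2) shows that $h_B$ is independent of $B$, and (S1) shows that it is $W$-invariant. Filter both sides by $|\lambda|$. By (\ref{norm_bound}) and Lemma \ref{coset_lem}(c), the associated graded map is the sum over $\lambda \in \Lambda^+$ of the maps $\delta_B(\lambda)^{1/2}\res: H^*(\mathsf L_\lambda) \to H^*(\mathsf M)^{W_{L_\lambda}}$. These are bijective.
\end{proof}

For $S = \C$ this is (\ref{HR_iso}). If $q = 1$ in $S$, then $[K:\calI] = |W|$ in $S$, and we obtain Venkatesh's isomorphism for every $G$ and every special $K$.

\subsection{Split groups}

Let $G$ be split, and let $S$ be a field of characteristic $\ell > 0$ with $\ell \nmid |W|$. Call a Levi subgroup $L$ \emph{$\ell$-elliptic} if every proper parabolic subgroup of $\mathsf L$ has index divisible by $\ell$. Let $d$ be the order of $q$ modulo $\ell$. For ${\rm GL}_n$, the $\ell$-elliptic Levi subgroups are the products of copies of ${\rm GL}_1$ and ${\rm GL}_d$.

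\begin{cor} \label{split_cor}
In this situation, condition {\rm (ii)} of Theorem \ref{untwisted_thm} may be replaced by the condition
\begin{enumerate}
\item[(ii$'$)] $\phi_L \in H^*(\mathsf L) \otimes S[\Lambda^c_L]$ for every $\ell$-elliptic $L$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\ell^a$ be the exact power of $\ell$ dividing $q^d - 1$. By \cite{BM}, a Sylow $\ell$-subgroup $D$ of any $\mathsf L$ is isomorphic to $(\Z/\ell^a)^r$ for some $r$. Let $L$ be $\ell$-elliptic. The intersection of $D$ with a proper parabolic subgroup of $\mathsf L$ then has rank less than $r$, so it lies in a proper direct factor $D'$ of $D$. Corestriction from $D'$ to $D$ vanishes, since restriction is onto and $\ell$ divides the index. By the double coset formula and the injectivity of restriction to $D$, all corestrictions from proper parabolic subgroups to $\mathsf L$ vanish. Now (\ref{action}) and Lemma \ref{stab_lem}, applied to $L$, show that $h^\vee$ satisfies (ii$'$).

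It remains to prove Lemma \ref{key_lem}(II) with (ii$'$) in place of (S4). In \ref{unique_subsec}, choose the pair $(P',\omega)$ so that moreover $L = L_{P'}$ has the smallest possible dimension. If $L$ were not $\ell$-elliptic, restriction to some proper Levi subgroup $\mathsf L'$ would be injective. By (S3), some $\omega' \in \Lambda_{L'}$ lying over $\omega$ would have $\phi_{L'}(\omega') \neq 0$. As $|\omega'| \geq |\omega|$, this contradicts our choice. So $L$ is $\ell$-elliptic, and $\omega \in \Lambda^c_L$ by (ii$'$). That conclusion was the only use made of (S4).
\end{proof}

\begin{Remark}
Here is condition (ii) for $G = {\rm PGL}_2$ and arbitrary $S$. We have $\Lambda = \Z$, $\Lambda_G = \Z/2$ and $\Lambda^c_G = 0$. Write $\phi_M = \sum_k a_ke^k$ and $\phi_G = b_0 + b_1e^1$. Since $c_B^{-1} = (1 - e^{-2})/(1 - q^{-1}e^{-2})$, the condition reads
$$
b_1 = \sum_{k > 0 \ {\rm odd}} q^{-k/2}\,\frac{q^k+1}{q+1}\,\cores_{\mathsf B}^{\mathsf G}(a_k).
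$$
It is not a consequence of (i). If $S$ is a field of odd characteristic dividing $q+1$, it forces $b_1$ to vanish in positive degrees, where (i) imposes nothing.
\end{Remark}

\subsection{Where derived Hecke operators exist}

\begin{cor} \label{support_cor}
Suppose $(G,K,S)$ is untwisted and $S$ is a field. An element $f \in \calH^0_K$ annihilates $\calH^i_K$ if and only if $f^\vee_L = 0$ for every $L$ with $H^i(\mathsf L) \neq 0$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{untwisted_thm}. Conversely, suppose $f$ annihilates $\calH^i_K$ and $H^i(\mathsf L) \neq 0$. Up to $W$-conjugacy, $L = L_\lambda$ with $\lambda \in \Lambda^+$. Take $h \neq 0$ in $\calH^i_K$ supported on $K\lambda K$. By \ref{triang_subsec} and (\ref{norm_bound}), $h^\vee_L(\lambda) \neq 0$, and all other $\omega$ in the support of $h^\vee_L$ satisfy $\langle\bar\omega,\bar\lambda\rangle < |\lambda|^2$. Comparing the top terms for the linear form $\langle\,\cdot\,,\bar\lambda\rangle$ in the equation $f^\vee_L h^\vee_L = 0$ gives $f^\vee_L = 0$.
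\end{proof}

For example, let $G = {\rm GL}_n$ and $S = \overline{\mathbb F}_\ell$, for any $\ell \neq p$, and let $d$ again be the order of $q$ modulo $\ell$. Then $H^{>0}(\mathsf L) \neq 0$ exactly when $\ell$ divides $|\mathsf L|$, that is, when $L$ has a block of size at least $d$. So the annihilator of $\calH^{>0}_K$ in $\calH^0_K$ cuts out precisely the Satake parameters which contain a full cycle $z, qz, \dots, q^{d-1}z$.

\end{document}
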